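\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\eps{\varepsilon}
\def\pscal#1#2{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Cut}{\overline\Sigma}
\DeclareMathOperator{\high}{M}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Proximally smooth sets in higher dimensions]{On the structure of proximally smooth sets\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

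\begin{abstract}
We prove that a set with positive reach in $\R^n$ is a topological manifold, possibly with boundary, exactly when those of its tangent cones which are linear spaces all have the same dimension. We also determine up to homeomorphism all germs of sets with positive reach of dimension at most three, hence of those with empty interior in $\R^4$. This answers two questions of Lytchak. Finally, in any dimension, connected proximally $C^2$ sets with empty interior are shown to be $C^2$ submanifolds without boundary, so that a contractible $C^2$ domain whose high ridge is its whole cut locus must be a ball. These results extend planar theorems of Crasta and Fragal\`a.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A closed set $S\subset\R^n$ has {\it positive reach}, or is {\it proximally smooth}, when all points within some fixed distance from $S$ have a single nearest point in $S$. Federer \cite{Fed} singled out this class in order to unify the curvature theories of convex bodies and of smooth submanifolds. It later became standard in nonsmooth analysis \cite{CSW} and in Riemannian geometry \cite{Ba}, where its members with empty interior appear as fibres of submetries \cite{KL}. The tangent cones of such a set are convex, but they do not determine its local topology.

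Crasta and Fragal\`a \cite{CF} proved that a connected proximally smooth subset of the plane with empty interior is a point or a $C^{1,1}$ curve. If the distance function is $C^2$ just outside the set, the curve is $C^2$ and has no endpoints. They deduced a description of the planar domains whose high ridge and cut locus coincide. Apart from the case of convex $C^2$ domains, they left open the corresponding questions in higher dimensions:

\medskip
\centerline{\it (*) What does a proximally smooth subset of $\R^n$ with empty interior look like?}
\smallskip
\centerline{\it (**) For which domains of $\R^n$ is the high ridge the whole cut locus?}
\medskip

Let us recall what is known about (*). Rataj and Zaj\'{\i}\v{c}ek \cite{RZ17} described the compact planar sets and the one-dimensional sets with positive reach. Lytchak showed that a connected set with positive reach is a manifold {\it without} boundary if and only if all its tangent cones are linear spaces \cite{Ly05} (see also \cite{LW}). He also proved that a $k$-dimensional set with positive reach is $C^{1,1}$-equivalent to a convex body near each point with a $k$-dimensional tangent cone \cite{Ly24}. The difficulty lies at the remaining points, and the introduction of \cite{Ly24} closes with three questions about them. The first was answered by Rataj and Zaj\'{\i}\v{c}ek \cite{RZ25}, who characterized the two-dimensional sets and thereby settled (*) for $n=3$. The other two ask for an infinitesimal characterization of the topological manifolds {\it with} boundary, and for a description up to homeomorphism of all three-dimensional germs. To our knowledge both have remained open.

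\smallskip
We answer both. For all $n$ and $k$, a proximally smooth subset of $\R^n$ is a topological $k$-manifold, possibly with boundary, if and only if every tangent cone which is a linear space has dimension $k$ (Theorem \ref{t:man}). Nothing is required of the other cones, so cusps are allowed. In the setting of \cite{CF} the condition holds automatically.

A set of dimension at most three is locally obtained, up to homeomorphism, from a planar string of discs by thickening an open subset into an interval bundle. The bundle may be twisted, subject to exactly one restriction: a Jordan curve along which it is twisted must leave {\it uncountably} many unthickened points of its disc on each side. Every such space occurs in $\R^4$ (Theorem \ref{t:three}). This is a complete topological answer to the local form of (*) for $n=4$. We do not obtain a similar list for sets of dimension four or more.

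\smallskip
The $C^2$ theorem of \cite{CF}, in contrast, holds in every dimension with no further hypothesis (Theorem \ref{t:c2}). It gives an answer to (**) for $C^2$ domains which does not use convexity (Theorem \ref{t:dom}).

\smallskip
Our main tool is an explicit function which has only two critical points on a small piece of the set, and whose level sets are again small compared with their reach. It can therefore be iterated, with parameters. The use of two critical points goes back to Reeb's sphere theorem, and induction on fibres is a familiar scheme in metric geometry, see \cite{LN}. The restriction on twisting reflects the Lipschitz variation of tangent spaces, which is also central in \cite{Ly24,RZ25}.

\smallskip
The results are stated in Section \ref{main}, and Section \ref{back} collects preliminaries. The slicing is carried out in Section \ref{slices}. Section \ref{fields} contains the planar construction behind the twisted examples. The theorems are proved in Section \ref{proofs}.

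\bigskip
{\sc Notation.}
We write $B_r(p)$ and $\overline B_r(p)$ for open and closed balls, and $\D^k$ for the closed unit ball of $\R^k$. For a closed set $S$, $d_S$ is the distance from $S$, $\pi_S$ is the nearest point projection, and $S_r:=\{d_S<r\}$. The number $\reach S$ is the supremum of those $r$ for which $\pi_S$ is single-valued on $S_r$. The tangent cone of $S$ at $x$ is $T_xS$, and its polar cone is $N_xS$. We set
\[
L(S):=\{x\in S:\ T_xS\text{ is a linear space}\},\qquad L_k(S):=\{x\in L(S):\ \dim T_xS=k\}.
\]
Homology has coefficients in $\Z_2$, and $\ind_\gamma(z)$ is the winding number mod $2$ of a planar loop or cycle $\gamma$ around $z$. Finite sets count as countable. Unless otherwise stated, $c$ and $C$ are positive constants depending at most on $n$, which may change from line to line.

\section{Main results}\label{main}

\begin{definition}
Following \cite{CF}, a nonempty closed set $S\subset\R^n$ is {\it proximally $C^m$ of radius $r_S$} if $d_S$ is $C^m$ on $\{0<d_S<r_S\}$. For $m=1$ this amounts to $\reach S\ge r_S$, see \cite{CSW,Fed}. We call $S$ {\it $k$-pure} if $L(S)=L_k(S)$.
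\end{definition}

\begin{theorem}\label{t:man}
There is $c>0$ such that, for every proximally $C^1$ set $S\subset\R^n$ and every $k\in\{0,\dots,n\}$, the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is a topological $k$-manifold with (possibly empty) boundary;
\item[(ii)] $S$ is $k$-pure;
\item[(iii)] $S\cap\overline B_r(p)$ is homeomorphic to $\D^k$ whenever $p\in S$ and $0<r\le c\,r_S$.
\end{itemize}
In this case the interior of the manifold $S$ is the $C^{1,1}$ submanifold $L(S)$.
\end{theorem}

\begin{remark}
A connected proximally $C^1$ set $S\subset\R^2$ with empty interior has tangent cones of dimension at most one, and none of them is $\{0\}$ unless $S$ is a point. So $S$ is a point or is $1$-pure. We recover in this way the first theorem of \cite{CF}, the $C^{1,1}$ regularity at the endpoints being a case of \cite[Thm.~1.2]{Ly24}. For $n\ge3$ purity is a real restriction: the planar set $\{|x_2|\le x_1^2\le1\}$ has positive reach and is not a manifold. Its half $\{x_1\geq0\}$ is $2$-pure and has area density zero at the origin, so in (iii) the homeomorphism cannot be required to be bi-Lipschitz.
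\end{remark}

To describe the sets which are not pure, we introduce some model spaces. Their bases are smooth versions of the planar sets appearing in \cite{RZ17,RZ25}.

\begin{definition}\label{d:model}
Let $f\colon\R\to[0,\infty)$ be smooth and zero outside $(0,1)$, and let
\[
Y:=\{(t,s)\in\R^2:\ 0\le t\le1,\ |s|\le f(t)\}.
\]
The connected components of $\inte Y$ are called {\it beads}. Let $U\subset\inte Y$ be open, and let $\xi$ be a real line bundle over $U$, with closed unit interval bundle $\D(\xi)$. We set
\[
X(Y,U,\xi):=\D(\xi)\sqcup(Y\setminus U).
\]
Its topology is generated by the open subsets of $\D(\xi)$ and the preimages of open subsets of $Y$ under the natural projection. A loop in $U$ is {\it odd} if $\xi$ is nontrivial along it. We consider the condition
\begin{itemize}
\item[(T)] if $D$ is a bead and $\gamma\subset D\cap U$ is an odd Jordan curve, then both components of $D\setminus\gamma$ contain uncountably many points of $D\setminus U$.
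\end{itemize}
\end{definition}

\begin{theorem}\label{t:three}
There is $c>0$ with the following property. If $S\subset\R^n$ is proximally $C^1$ with $\dim S\le3$, $p\in S$ and $0<r\le c\,r_S$, then $S\cap\overline B_r(p)$ is a point or is homeomorphic to a space $X(Y,U,\xi)$ satisfying {\rm(T)}.

Conversely, every space $X(Y,U,\xi)$ satisfying {\rm(T)} is homeomorphic to a compact proximally $C^1$ subset of $\R^4$ with empty interior.
\end{theorem}

\begin{remark}
(i) If $\xi$ is trivial, the proof realizes the model in $\R^3$, in the form $\{0\le x_1\le 1,\ |x_2|\le f(x_1),\ |x_3|\le g(x_1,x_2)\}$. Otherwise the model contains a non-orientable $3$-manifold and does not embed in $\R^3$. Thus the models with trivial $\xi$ give exactly the topological germs, other than a point, of sets with positive reach in $\R^3$.

(ii) Positive reach is a local notion which does not depend on the metric \cite{Ba}. Hence the equivalence of (i) and (ii) in Theorem \ref{t:man}, and the list of germs given by Theorem \ref{t:three}, are valid in smooth Riemannian manifolds.
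\end{remark}

One more derivative of the distance function excludes all these singularities.

\begin{theorem}\label{t:c2}
Let $S\subset\R^n$ be connected and proximally $C^2$, with empty interior. Then $S$ is a $C^2$ submanifold without boundary, of some dimension $k\in\{0,\dots,n-1\}$.
\end{theorem}

\begin{remark}
The same proof applies with $C^2$ replaced, in both hypothesis and conclusion, by $C^{m,\alpha}_{\rm loc}$ ($m\ge2$), $C^\infty$ or $C^\omega$. If $d_S$ is merely twice differentiable at each point of $\{0<d_S<r_S\}$, its first step still shows that $S$ is a $C^{1,1}$ submanifold without boundary.
\end{remark}

Let now $\Omega\subset\R^n$ be open and bounded, with inradius $\rho_\Omega$. Its {\it high ridge} is the set $\high(\Omega):=\{x\in\Omega:\ d_{\partial\Omega}(x)=\rho_\Omega\}$. Its {\it cut locus} $\Cut(\Omega)$ is the closure of the set of points of $\Omega$ at which $d_{\partial\Omega}$ is not differentiable.

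\begin{theorem}\label{t:dom}
Let $\Omega\subset\R^n$ be a nonempty bounded connected open set of class $C^2$ with $\high(\Omega)=\Cut(\Omega)=:S$. Then $S$ is a compact connected $C^2$ submanifold without boundary, and $\Omega=S_{\rho_\Omega}$. If moreover $H_j(\Omega)=0$ for all $j\ge1$, in particular if $\Omega$ is contractible, then $\Omega$ is a ball.
\end{theorem}

Thin tubes around round $j$-spheres show that no $j\in\{1,\dots,n-1\}$ can be omitted from the last hypothesis.

\section{Background material}\label{back}

\begin{proposition}\label{p:back}
Let $S\subset\R^n$ be nonempty and closed, and let $0<R<\infty$.
\begin{itemize}
\item[(i)] We have $\reach S\ge R$ if and only if
\begin{equation}\label{f:fed}
\dist(y-x,T_xS)\le\frac{|y-x|^2}{2R}\qquad\forall x,y\in S.
\end{equation}
\item[(ii)] If $d_S(\frac{x+y}2)\le|x-y|^2/(8R)$ for all $x,y\in S$, then $\reach S\ge R$.
\end{itemize}
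Assume now that $\reach S\ge R$.
\begin{itemize}
\item[(iii)] On $S_R$ the map $\pi_S$ is continuous and $\nabla(d_S^2/2)={\rm id}-\pi_S$. On $\{d_S\le R/2\}$ it is $2$-Lipschitz. For $x\in S$ and $|v|<R$, we have $\pi_S(x+v)=x$ if and only if $v\in N_xS$.
\item[(iv)] The cone $T_xS$ is convex and depends lower semicontinuously on $x\in S$. Moreover, $\pi_S(x+v)=x+v+o(|v|)$ as $v\to0$ in $T_xS$.
\item[(v)] The dimension $k$ of $S$ equals $\max_x\dim T_xS$. The set $L_k(S)$ is nonempty and open in $S$, and it is a $k$-dimensional $C^{1,1}$ submanifold.
\item[(vi)] If $p\in S$, $0<r<R$ and $K:=S\cap\overline B_r(p)$, then $\reach K\ge R$ and $L(K)=L(S)\cap B_r(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
Item (i) is \cite[Thm.~4.18]{Fed}, and (iii), (iv) follow from \cite[Thm.~4.8]{Fed}. For (v) see \cite[Rem.~4.15]{Fed} and \cite[Thm.~7.5]{RZ17}.

(ii) If $z$ has two nearest points $x\ne y$ at distance $d$, then
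\[
d\le\Big|z-\frac{x+y}2\Big|+\frac{|x-y|^2}{8R}\le d-\frac{|x-y|^2}{8d}+\frac{|x-y|^2}{8R},
\]
so that $d\ge R$.

(vi) Only the points $x\in K\cap\partial B_r(p)$ need attention. Let $y\in K\setminus\{x\}$, and let $w\in T_xS$ be nearest to $y-x$. Since $\pscal{x-p}{y-x}\le-|y-x|^2/2$, \eqref{f:fed} gives $\pscal{x-p}{w}<0$, and so $w\in T_xK$. Thus $K$ satisfies \eqref{f:fed}. Taking $y=p$ we also see that $T_xK$ is not linear, because $-w\notin T_xK$.
\end{proof}

The next fact is known; compare \cite{Ly05,LW}. We include a proof because we need the explicit map.

\begin{lemma}\label{l:hom}
Let $S$ have positive reach, $x\in S$ and $T:=T_xS$. The map $v\mapsto\pi_S(x+v)$, defined for small $v\in T$, induces an isomorphism $H_*(T,T\setminus\{0\})\to H_*(S,S\setminus\{x\})$. Hence $H_j(S,S\setminus\{x\})$ equals $\Z_2$ if $x\in L_j(S)$, and vanishes otherwise.
\end{lemma}

\begin{proof}
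Take $x=0$. We have $\pi_S(v)=v+o(|v|)$ on $T$, and $\pi_T(y)=y+O(|y|^2)$ on $S$. The homotopies $(1-s)v+s\,\pi_T(\pi_S(v))$ in $T$ and $\pi_S((1-s)y+s\,\pi_T(y))$ in $S$ move each point $z$ by $o(|z|)$. Near $0$, therefore, they send no nonzero point to $0$. By excision, $\pi_S$ and $\pi_T$ induce inverse isomorphisms of local homology. If $T$ is not linear, choose $v\in T$ with $-v\notin T$. Then $T\setminus\{0\}$ is star-shaped about $v$, and the local homology vanishes.
\end{proof}

\begin{lemma}\label{l:path}
Let $K$ be compact with $\reach K\ge4\diam K$. Any two distinct points $x,y\in K$ are joined by a path of length at most $2|x-y|$ which lies in $L(K)$, except possibly for its endpoints. Consequently, a loop in $K$ of length $\ell>0$ is a uniform limit of loops in $L(K)$ of length at most $3\ell$.
\end{lemma}

\begin{proof}
For $z\in K\setminus\{y\}$, let $F(z)$ be the intersection of the relative interior of $T_zK$ with the open ball of radius $1/4$ about $(y-z)/|y-z|$. This convex set is nonempty by \eqref{f:fed}, and it is lower semicontinuous in $z$. A lower semicontinuous map from a metric space to the nonempty convex subsets of $\R^n$, closed or not, has a continuous selection \cite[Thm.~$3.1'''$]{Mi}. Let $V$ be a continuous selection of $F$.

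By Nagumo's theorem \cite{Na}, a continuous field of tangent vectors to a locally compact set has local forward integral curves in that set. Along a maximal such curve from $x$ the speed is at most $5/4$, and $|z-y|$ decreases at rate at least $3/4$. So the curve reaches $y$ with length at most $\frac53|x-y|$. At an intermediate point $z$ we also have $-V(z)\in T_zK$. Then $0$ is in the relative interior of $T_zK$, that is, $z\in L(K)$.

In particular $L(K)$ is dense in $K$. For the last assertion, choose closely spaced points on the loop, move them slightly into $L(K)$, and join them by such paths.
\end{proof}

\section{Analysis of the slices}\label{slices}

\begin{definition}
A nonempty compact set $K\subset\R^n$ is {\it $\eps$-small} if $\diam K\le\eps\reach K$. If $K$ is not a point, a unit vector $e$ is {\it admissible} for $K$ if the width of $K$ in the direction $e$ is at least $\frac12\diam K$. A {\it continuous family} $(K^\lambda)_{\lambda\in\Lambda}$ is a family of nonempty compact sets, indexed by a metric space, which is continuous for the Hausdorff distance. Its {\it total space} is $\{(\lambda,x):\ x\in K^\lambda\}$.
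\end{definition}

Throughout, $\eps$ is less than a sufficiently small constant. Two points $x,y$ of an $\eps$-small set $K$ are then joined in $K$ by the path $\pi_K([x,y])$, of length at most $2|x-y|$.

Let $K$ be $\eps$-small and not a point, and let $e$ be admissible. Consider the hyperplane halfway between the two supporting hyperplanes of $K$ orthogonal to $e$. Place the origin at the projection of the circumcentre of $K$ on this hyperplane, rescale so that the width is $2$, and write $x_1:=\pscal{x}{e}$. In these {\it normal coordinates}, which depend continuously on $(K,e)$,
\[
K\subset\overline B_5(0),\quad \min_Kx_1=-1,\quad\max_Kx_1=1,\quad\diam K\le4,\quad\reach K\ge2/\eps.
\]
Fix once and for all a smooth odd function $\chi$ with $\chi=1$ on $[1/2,\infty)$, and set
\[
h(x):=x_1-\eps\,\chi(x_1)\,|x|^2 .
\]
On $\overline B_5(0)$ we have $|h-x_1|+|\nabla h-e|+|D^2h|\le C\eps$. We define the {\it height} and the {\it slices} of $K$ by
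\[
\tau:=\frac{h-\min_Kh}{\max_Kh-\min_Kh}\colon K\to[0,1],\qquad K(t):=\tau^{-1}(t).
\]
All slices are nonempty, because $K$ is connected.

\begin{proposition}\label{p:slice}
In the above situation, and in normal coordinates, the following hold.
\begin{itemize}
\item[(i)] $K(0)$ and $K(1)$ are single points, which do not belong to $L(K)$.
\item[(ii)] If $0<t<1$ and $x\in K(t)$, then $T_xK(t)=T_xK\cap\ker dh_x$. This cone has dimension $\dim T_xK-1$, and it is linear if and only if $T_xK$ is linear.
\item[(iii)] If $0<s\le t<1$, then $\reach\tau^{-1}([s,t])\ge1/(C\eps)$. In particular all slices are $C\eps$-small.
\item[(iv)] Any two slices $K(s)$ and $K(t)$ contain points at distance at most $C|s-t|$ from each other.
\end{itemize}
Moreover:
\begin{itemize}
\item[(v)] Let $(K^\lambda)$ be a continuous family of $\eps$-small sets, none of them a point, with admissible directions depending continuously on $\lambda$. Then the height is continuous on the total space, and $(K^\lambda(t))$ is a continuous family over $\Lambda\times[0,1]$.
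\end{itemize}
\end{proposition}

\begin{proof}
For $x,y\in K$ let $w=w(x,y)$ be the projection of $y-x$ on $T_xK$. Then $|w|\le4$ and $|y-x-w|\le\frac\eps4|y-x|^2$. Taylor's formula gives
\begin{equation}\label{f:1}
\big|dh_x(w)-(h(y)-h(x))\big|\le C\eps|y-x|^2.
\end{equation}
If $x_1,y_1\ge1/2$, then $dh_x(y-x)=h(y)-h(x)+\eps|y-x|^2$. Since $|\nabla h|\le2$, it follows that
\begin{equation}\label{f:2}
dh_x(w)\ge h(y)-h(x)+\tfrac\eps2|y-x|^2\qquad\text{if }x_1,y_1\ge1/2 .
\end{equation}
If $x_1\le3/4$ and $y_1=1$, then \eqref{f:1} gives $dh_x(w)\ge1/8$. Hence
\begin{equation}\label{f:3}
\text{if $x_1\le3/4$, there is a unit vector $u\in T_xK$ with $dh_x(u)\ge1/32$.}
\end{equation}
As $h$ is odd, \eqref{f:2} and \eqref{f:3} have mirror versions, obtained by replacing $K$ with $-K$.

\smallskip
(i) Let $b$ be a maximum point of $h$ on $K$. By \eqref{f:3}, $b_1>3/4$. Every other point $x\in K$ has a tangent vector on which $dh_x>0$: use \eqref{f:3} if $x_1\le3/4$, and \eqref{f:2} with $y=b$ otherwise. So $b$ is the only maximum point. On $T_bK$ we have $dh_b\le0$, and $dh_b\not\equiv0$ by the mirror of \eqref{f:3}. Hence $b\notin L(K)$. The minimum is treated symmetrically.

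\smallskip
(ii) By the proof of (i), there are unit vectors $u_\pm\in T_xK$ with $\pm dh_x(u_\pm)>0$. Let $v\in T_xK\cap\ker dh_x$ and $\eta>0$. For small $\rho>0$, the path
\[
[u_-,u_+]\ni u\mapsto\pi_K\big(x+\rho(v+\eta u)\big)=x+\rho(v+\eta u)+o(\rho)
\]
starts below the level $t$ and ends above it. Thus $d_{K(t)}(x+\rho v)\le\eta\rho+o(\rho)$. Since $\eta$ is arbitrary, $v\in T_xK(t)$. The reverse inclusion is clear.

The hyperplane $\ker dh_x$ meets the relative interior of $T_xK$, which gives the dimension. If $T_xK$ is linear, so is $T_xK(t)$. Conversely, suppose that $T_xK(t)$ is linear and let $v\in T_xK$. Choose a nonnegative multiple $u$ of $u_+$ or $u_-$ with $dh_x(v+u)=0$. Then $-v=-(v+u)+u\in T_xK$.

\smallskip
(iii) Let $x,y\in K':=\tau^{-1}([s,t])$. By (ii) and Proposition \ref{p:back}(iv), $T_xK'$ consists of the vectors $v\in T_xK$ such that $dh_x(v)\ge0$ if $\tau(x)=s$, and $dh_x(v)\le0$ if $\tau(x)=t$. By \eqref{f:fed} it suffices to show that $w=w(x,y)$ lies within $C\eps|y-x|^2$ of this cone.

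By symmetry we may assume that $\tau(x)=t$ and $dh_x(w)>0$. Then $h(y)\le h(x)$, so $dh_x(w)\le C\eps|y-x|^2$ by \eqref{f:1}. If we had $x_1<-3/4$, then $y_1\le-1/2$, and the mirror of \eqref{f:2} would give $dh_x(w)\le0$. So $x_1\ge-3/4$, and the mirror of \eqref{f:3} provides a unit vector $u\in T_xK$ with $dh_x(u)\le-1/32$. Therefore $w+\sigma u\in T_xK\cap\ker dh_x$ for some $\sigma\in[0,C\eps|y-x|^2]$.

\smallskip
(iv) Let $\alpha<\beta$ be the values of $h$ on the two slices. The claim is trivial if $\beta-\alpha\ge1$, so by symmetry we may assume $\alpha\ge-1/2$. Take $x\in K$ with $h(x)=\beta$, and let $z$ minimize $h(z)+|z-x|/64$ on $K\cap\{h\ge\alpha\}$. The mirror of \eqref{f:3} forces $h(z)=\alpha$. Comparing with $x$, we get $|z-x|\le64(\beta-\alpha)$.

\smallskip
(v) The function $h$ and its extreme values on $K^\lambda$ vary continuously with $\lambda$. So the height is continuous and the slices are upper semicontinuous. By (i) this suffices at $t=0$ and $t=1$. Let $0<t<1$ and $x\in K^\lambda(t)$. Arbitrarily near $x$ there are points of $K^\lambda$ of height less than $t$, and points of height greater than $t$. Hence, given $\eta>0$, for $(\lambda',t')$ near $(\lambda,t)$ the set $K^{\lambda'}\cap B_\eta(x)$ contains points on both sides of the level $t'$. They are joined in $K^{\lambda'}$ by a path of length at most $4\eta$, which meets $K^{\lambda'}(t')$.
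\end{proof}

\begin{proposition}\label{p:bundle}
For every $k$ there is $\eps_k>0$ such that the total space of any continuous family of $\eps_k$-small $k$-pure sets is a locally trivial bundle over the parameter space, with fibre $\D^k$.
\end{proposition}

\begin{proof}
We use induction on $k$. A small $0$-pure set is connected, and it has dimension zero by Proposition \ref{p:back}(v). So it is a point, and the case $k=0$ follows.

Let $k\ge1$, so that no $K^\lambda$ is a point, and fix $\lambda_0$. The direction of a diameter of $K^{\lambda_0}$ is admissible for all $\lambda$ in a neighbourhood $\Lambda'$ of $\lambda_0$. By Proposition \ref{p:slice}, the slices form a continuous family of $C\eps_k$-small $(k-1)$-pure sets over $\Lambda'\times(0,1)$. If $C\eps_k\le\eps_{k-1}$, they form a locally trivial $\D^{k-1}$-bundle. By the homotopy invariance of bundles over paracompact spaces \cite[Ch.~4, \S9]{Hu}, this bundle is isomorphic to the pull-back of its restriction to $\Lambda'\times\{1/2\}$. It is thus trivial, once $\Lambda'$ has been shrunk.

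A trivialization maps $\Lambda'\times(0,1)\times\D^{k-1}$ into the total space of $(K^\lambda)_{\lambda\in\Lambda'}$. By Proposition \ref{p:slice}(i) and (v), it extends continuously to $t=0$ and $t=1$, where it collapses each disc to a point. We obtain a continuous fibre-preserving bijection from $\Lambda'\times\Sigma$ onto the total space, where $\Sigma\cong\D^k$ is the suspension of $\D^{k-1}$. Since $\Sigma$ is compact, this bijection is proper, hence a homeomorphism.
\end{proof}

\section{Line fields with bounded gradient}\label{fields}

In this section $D\subset\R^2$ is a Jordan domain, $E$ is a relatively closed subset of $D$, and $\xi$ is a line bundle over $D\setminus E$. A {\it block} is a compact, relatively open subset of $E$. By Alexander duality, $\gamma\mapsto\ind_\gamma|_E$ is an isomorphism from $H_1(D\setminus E)$ onto the $\Z_2$-space of indicator functions of blocks. The holonomy of $\xi$ therefore defines an additive $\Z_2$-valued function $\mu$ on blocks. A loop $\gamma$ with $\ind_\gamma|_E=1_A$ is odd exactly when $\mu(A)=1$.

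\begin{lemma}\label{l:T}
The following are equivalent:
\begin{itemize}
\item[(a)] every odd Jordan curve has uncountably many points of $E$ on each side;
\item[(b)] $\mu(A)=0$ for every block $A$ such that $A$ or $E\setminus A$ is countable.
\end{itemize}
\end{lemma}

\begin{proof}
The points of $E$ enclosed by a Jordan curve in $D\setminus E$ form a block, so (b) implies (a). Assume (a). If $A$ is countable, take a grid whose lines miss $A$, so fine that the closed squares meeting $A$ lie in $D$ and miss $E\setminus A$. The boundaries of these squares are not odd, so $\mu(A)=0$. If $E\setminus A$ is countable, identify $D$ with a round disc and choose a concentric circle which encloses $A$ and misses $E$. It encloses a block $A'\supset A$ with $\mu(A')=0$, and $\mu(A'\setminus A)=0$ by the first case.
\end{proof}

A map $\theta$ with values in $\R/\pi\Z$ defines the line bundle spanned by $(\cos\theta,\sin\theta)$. Its holonomy along a loop is the degree of $\theta$ mod $2$. Our aim is to represent $\xi$ by such a map with $|\nabla\theta|\le1$, after a topological change of coordinates. The building block is provided by the next lemma. Its proof uses an elementary case of the wiggling device behind holonomic approximation \cite{EM}.

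\begin{lemma}\label{l:lab}
Let $G\subset\R^2$ be open and nonempty, and let $\eta>0$. There exist a Cantor set $Z\subset G$, distinct points $a,b\in Z$, and a smooth map $\theta\colon\R^2\setminus Z\to\R/\pi\Z$ with the following properties: $\theta=0$ outside $G$, $|\nabla\theta|\le\eta$, and the degree of $\theta$ along any loop $\gamma$ is $\ind_\gamma(a)+\ind_\gamma(b)$ mod $2$.
\end{lemma}

\begin{proof}
Choose a closed square in $G$ and two points $a,b$ in its interior. The map $\frac12\arg\frac{z-a}{z-b}$ has the required degrees, and it has a real-valued lift off the segment $[a,b]$. So it can be cut off to vanish outside a compact subset of the open square. This is the first stage of an induction. At each stage we have finitely many disjoint closed polygonal discs, with $a$ and $b$ in the union of their interiors. We also have a smooth map $\theta$ on $\R^2\setminus\{a,b\}$, with the required degrees, such that $|\nabla\theta|<\eta$ off these interiors.

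Cut the discs along a fine grid in general position which misses $a$ and $b$. By adding a real function, make $\theta$ constant near the grid vertices inside the discs. Now $|\nabla\theta|<\eta$ near both ends of each new edge. Replace a short middle portion of the edge by a very long smooth embedded arc inside a tiny disc. This does not change the increment of $\theta$ along the edge.

Along the modified edge, multiply $\nabla\theta$ by a cut-off function equal to $1$ near the ends and supported close to them. Then add a tangential field, supported on the long arc, which restores the line integral. If the arc is long enough, the resulting field has norm less than $\eta$. It agrees with $\nabla\theta$ near the ends and has the same line integral. Hence it is the gradient, at the points of the edge, of $\theta+u$, for a smooth real function $u$ supported near the edge and away from its ends.

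After doing this for every edge, we have $|\nabla\theta|<\eta$ near the boundary of each face. As discs of the next stage we take a sufficiently large polygonal disc inside each open face. The grids can be chosen so that every disc is split and the diameters tend to zero. The nested discs then define a Cantor set $Z$ containing $a$ and $b$. Each step changes $\theta$ only inside the current discs, so $\theta$ stabilizes locally on $\R^2\setminus Z$.
\end{proof}

We shall use two classical facts about a connected open set $G\subset\R^2$. Removing a compact totally disconnected set does not disconnect $G$. Moreover, every homeomorphism between two Cantor sets in $G$, or between two finite sets in $G$, extends to a compactly supported homeomorphism of $G$. (This is the tameness of planar Cantor sets; see \cite[\S13]{Mo}, where the proof by nested discs is given for the plane.)

\begin{proposition}\label{p:real}
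Assume the conditions of Lemma \ref{l:T}. Then there are a homeomorphism $\Phi$ of $\overline D$, equal to the identity on $\partial D$, and a smooth map $\theta\colon\Phi(D\setminus E)\to\R/\pi\Z$ with $|\nabla\theta|\le1$, such that the line bundle defined by $\theta\circ\Phi$ is isomorphic to $\xi$.
\end{proposition}

\begin{proof}
If $E$ is countable, then $\xi$ is trivial and we take $\theta=0$. Otherwise let $P\subset E$ be the set of condensation points of $E$ in $D$. It is closed in $D$, it has no isolated points, and $E\setminus P$ is countable. Let $\mathcal A$ be the space of continuous maps $\overline P\to\Z_2$. If $1_A$ is constant on $\overline P$ for a block $A$, then $\mu(A)=0$ by (b). Hence there is a linear functional $m$ on $\mathcal A$ with
\[
m(1)=0,\qquad m(1_A|_{\overline P})=\mu(A)\quad\text{for all blocks }A.
\]
Fix a countable dense subset $P_0$ of $P$.

\medskip
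\textsl{Step 1: the inductive data.} At stage $j$ we shall have:
\begin{itemize}
\item a homeomorphism $\Phi_j$ of $\overline D$ fixing $\partial D$ pointwise;
\item finitely many disjoint Cantor sets $Z_1,Z_2,\ldots\subset P\setminus P_0$, with points $a_i,b_i\in Z_i$, whose images under $\Phi_j$ are as in Lemma \ref{l:lab}, for a map $\theta_i$ with $|\nabla\theta_i|\le2^{-i}$;
\item a subdivision of $\overline D$ into finitely many closed topological discs, called cells, with disjoint interiors and with boundaries missing $P_0$.
\end{itemize}
Call a cell {\it occupied} if its interior meets $P$. Let $\mathcal A_j$ be the space of those $u\in\mathcal A$ which have a constant value $u(O)$ on $P\cap\inte O$ for every occupied cell $O$. It is finite-dimensional, since $P_0$ is dense. We require that
\begin{equation}\label{f:res}
m_j(u):=m(u)+\sum_i\big(u(a_i)+u(b_i)\big)=0\qquad\forall u\in\mathcal A_j .
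\end{equation}
At stage $0$ we take the identity, no Cantor sets, and the single cell $\overline D$.

The data will be changed by {\it moves} of the following kind. Let $\Phi$ be the current homeomorphism and $Z$ the union of the current Cantor sets. Let $O',O''$ be two occupied cells whose interiors lie in a connected open set $G\subset D$. The set $P\setminus(P_0\cup Z)$ is a dense $G_\delta$ subset of $P$ without isolated points. So it contains a Cantor set $Z_i\subset G$ with points $a_i\in\inte O'$ and $b_i\in\inte O''$, where $i$ is the first unused index. Apply Lemma \ref{l:lab} in $\Phi(G\setminus Z)$ with $\eta=2^{-i}$. Then precompose $\Phi$ with a homeomorphism compactly supported in $G\setminus Z$, so that $(Z_i,a_i,b_i)$ is carried to the triple given by the lemma. This move leaves $\Phi|_Z$ unchanged, and adds the term $u(O')+u(O'')$ to the sum in \eqref{f:res}.

\medskip
\textsl{Step 2: refinement.} Suppose the cells of stage $j$ have been divided into subcells with boundaries missing $P_0$. These subcells define $\mathcal A_{j+1}$. On this space consider the functionals
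\begin{equation}\label{f:dip}
u\mapsto u(O')+u(O''),\qquad O',O''\text{ occupied subcells of one cell }O.
\end{equation}
Their common kernel is contained in $\mathcal A_j$, by the continuity of $u$ and the density of $P_0$. Hence the restriction of $m_j$ to $\mathcal A_{j+1}$ is a sum of some of them. One move for each summand, with $G\subset\inte O$, gives \eqref{f:res} at stage $j+1$. We choose the subcells in two ways, alternately.

For even $j$ we take subcells of diameter less than $2^{-j}$, and $G=\inte O$.

For odd $j$ we make the {\it images} of the subcells small. Unoccupied cells are simply subdivided finely. For an occupied cell $O$, take a homeomorphism $\kappa\colon[0,1]^2\to O$ and a fine rectangular grid on $[0,1]^2$. Choose a homeomorphism $\psi$, compactly supported in $\inte O\setminus Z$, such that $\psi(P)$ meets the interior of $\kappa(Q)$ for every rectangle $Q$. Shift the interior grid lines slightly so that they miss $\kappa^{-1}(\psi(P_0))$. Take the sets $\psi^{-1}(\kappa(Q))$ as subcells, and replace $\Phi_j$ by $\Phi_j\circ\psi$.

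Now all subcells of $O$ are occupied. So the functionals \eqref{f:dip} are spanned by those for which $O'$ and $O''$ share a side. We use only such pairs, each at most once, with $G=\inte(O'\cup O'')$. These moves can be arranged in four rounds, two horizontal and two vertical, with disjoint sets $G$ in each round. Consequently $\Phi_{j+1}$ maps each subcell into the image under $\Phi_j\circ\kappa$ of an array of at most $9\times9$ rectangles. For a fine enough grid, this image has diameter less than $2^{-j}$.

\medskip
\textsl{Step 3: passage to the limit.} If $O$ is a cell of stage $j$, then $\Phi_l(O)=\Phi_j(O)$ for all $l\ge j$. The diameters of the cells and of their images tend uniformly to zero. So $(\Phi_j)$ and $(\Phi_j^{-1})$ both converge uniformly, and $\Phi:=\lim\Phi_j$ is a homeomorphism. It agrees with $\Phi_j$ on the Cantor sets present at stage $j$.

A map $\theta_i$ created after stage $j$ vanishes outside $\Phi(O)$ for some occupied cell $O$ of that stage. Hence the sum $\theta:=\sum_i\theta_i$ is locally finite on $D\setminus\Phi(P)$, and $|\nabla\theta|\le1$. Let $\gamma$ be a loop in $D\setminus E$, and $u:=\ind_\gamma|_{\overline P}$. Then $u\in\mathcal A_j$ for all large $j$. By \eqref{f:res}, the degree mod $2$ of $\theta$ along $\Phi\circ\gamma$ is $\sum_i(u(a_i)+u(b_i))=m(u)$. This is the holonomy of $\xi$ along $\gamma$, and real line bundles are determined by their holonomy.
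\end{proof}

\section{Proofs of the results in Section \ref{main}}\label{proofs}

{\bf Proof of Theorem \ref{t:man}.}
The local homology of a $k$-manifold with boundary vanishes at boundary points, and at interior points it is $\Z_2$, concentrated in degree $k$. So Lemma \ref{l:hom} shows that (i) implies (ii), and that the interior is then $L(S)$. This is a $C^{1,1}$ submanifold by Proposition \ref{p:back}(v).

Assume (ii). By Proposition \ref{p:back}(vi), $S\cap\overline B_r(p)$ is $k$-pure and $2c$-small. If $2c\le\eps_k$, Proposition \ref{p:bundle}, with a one-point parameter space, gives (iii). Clearly (iii) implies (i). \qed

\bigskip
{\bf Proof of Theorem \ref{t:three}.}
We begin with an observation. Let $q$ be a continuous map from a compact space onto $Y$. Suppose that $q$ is one-to-one over $Y\setminus U$ and is isomorphic to $\D(\xi)$ over $U$. Then the space is homeomorphic to $X(Y,U,\xi)$, since the obvious bijection onto this Hausdorff space is continuous.

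Let $K:=S\cap\overline B_r(p)$, and assume that it is not a point. It is $\eps$-small with $\eps:=2c$. We fix an admissible direction, work in the normal coordinates of $K$, and write $T_y:=T_yK$. Steps 1 to 4 prove the first assertion, and Step 5 proves the converse.

\medskip
\textsl{Step 1: $K$ is homeomorphic to some $X(Y,U,\xi)$.}

Let $\delta(t):=\diam K(t)$. The set $W:=\{\delta>0\}$ is an open subset of $(0,1)$. We first choose admissible directions for $K(t)$, continuously in $t\in W$. Divide each component of $W$ by a locally finite increasing sequence $(t_i)_{i\in\Z}$, so that the Hausdorff distance between $K(t)$ and $K(t')$ is at most $\delta(t)/100$ for $t,t'\in[t_i,t_{i+1}]$. Let $v_i$ be the difference of a diametral pair of $K(t_i)$, with signs chosen so that $\pscal{v_i}{v_{i+1}}\ge0$. Let $v(t)$ be the piecewise affine interpolation. Then $|v(t)|\ge0.98\,\delta(t)/\sqrt2$, and $v(t)$ is within $0.02\,\delta(t)$ of the convex hull of $K(t)-K(t)$. So $v(t)/|v(t)|$ is admissible.

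Slice the sets $K(t)$, $t\in W$, in these directions, with $C\eps$ in place of $\eps$, and call $\tau'$ the resulting height. Choose $f$ as in Definition \ref{d:model} with $\{f>0\}=W$, and define
\[
q\colon K\to Y,\qquad q(x):=\big(\tau(x),\,(2\tau'(x)-1)f(\tau(x))\big),
\]
the second entry being $0$ when $\tau(x)\notin W$. By Proposition \ref{p:slice}, $q$ is continuous and onto, and it is one-to-one over $Y\setminus\inte Y$. Over $\inte Y$ its fibres form a continuous family of $C\eps$-small sets of dimension at most one.

Let $U\subset\inte Y$ be the open set over which the fibre is not a point. These fibres have no isolated points, so they are $1$-pure. By Proposition \ref{p:bundle} they form an interval bundle. As the homeomorphism group of $[-1,1]$ deformation retracts onto $\{\pm{\rm id}\}$, this bundle is $\D(\xi)$ for a line bundle $\xi$. Hence $K\cong X(Y,U,\xi)$.

It remains to verify (T), and we may assume $U\neq\emptyset$. Fix a bead $D$, lying over a component $I$ of $W$, and let $E:=D\setminus U$. We identify $E$ with its homeomorphic copy $q^{-1}(E)$. Applying Proposition \ref{p:slice}(i), (ii) twice, we get
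\begin{equation}\label{f:L}
E\subset L_2(K),\qquad L(K)\cap\tau^{-1}(I)\subset q^{-1}(D),\qquad L(K)\cap q^{-1}(U)=L_3(K).
\end{equation}
By Lemma \ref{l:hom}, $L_3(K)$ is the interior of the manifold $q^{-1}(U)\cong\D(\xi)$. So a loop $\gamma$ in $L_3(K)$ reverses orientation exactly when $q\circ\gamma$ is odd. For a loop $\gamma$ in $K$ we write $\ind_\gamma:=\ind_{q\circ\gamma}$. We shall check condition (b) of Lemma \ref{l:T}.

\medskip
\textsl{Step 2: let $G$ be open in $\tau^{-1}(I)$, with $G\cap E$ countable. Then every nonconstant loop $\gamma$ in $G$ of length at most $200$ is homotopic in $G$ to a loop whose projection lies in $U$ and is not odd.}

All changes made below are uniformly small, so they preserve the homotopy class in $G$ (project the linear homotopy by $\pi_K$). By Lemma \ref{l:path} and \eqref{f:L}, we may assume that $\gamma$ lies in the open set $q^{-1}(D)$ and has length at most $600$.

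Let $y\in E$. For small $\rho$, any two points of $K\cap\partial B_\rho(y)$ are joined in $K\setminus\{y\}$ by a path of length at most $C\rho$. Indeed, they lie within $C\rho^2$ of the circle of radius $\rho$ about $y$ in $y+T_y$. We join them through this circle and apply $\pi_K$, which moves the path by $o(\rho)$. Use such paths to replace the finitely many maximal subarcs of $\gamma$ in $B_\rho(y)$ which pass through $y$. Each of these subarcs has length at least $2\rho$. So the added length is at most $C$ times the length of $\gamma$ inside $B_\rho(y)$, which tends to zero with $\rho$.

Do this successively for the points of $G\cap E$, with errors decreasing so fast that each point, once avoided, is avoided in the limit. We obtain a loop of length at most $700$ in the open set $G\cap q^{-1}(U)$. By Lemma \ref{l:path} and \eqref{f:L} again, we may take it in $L_3(K)$, with length at most $2100$.

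Such a loop preserves orientation. To see this, fix $y\in L_3(K)$ and an orthonormal basis $v_1,v_2,v_3$ of $T_y$, and let $y'\in L_3(K)$ be at a small distance $\rho$ from $y$. The vectors $(\pi_K(y+\rho v_i)-y)/\rho$ are almost orthonormal. By \eqref{f:fed} they lie within $C\eps\rho$ of both linear spaces $T_y$ and $T_{y'}$. Thus $y\mapsto T_y$ has pointwise Lipschitz constant at most $C\eps$ on $L_3(K)$. Along our loop the tangent spaces therefore stay within $C\eps$ of a fixed one, and for small $\eps$ the orthogonal projection onto it trivializes them.

\medskip
\textsl{Step 3: $\mu(A)=0$ for every countable block $A$.}

For $y\in E$, let $\gamma_y$ be the image under $\pi_K$ of a small circle about $y$ in $y+T_y$. We have
\begin{equation}\label{f:ind}
\ind_{\gamma_y}(y)=1 .
\end{equation}
Indeed, by Lemma \ref{l:hom} the image of the corresponding disc generates $H_2(K,K\setminus\{y\})$. This group is mapped onto $H_2(Y,Y\setminus\{y\})=\Z_2$ by $q$, because $q$ has a continuous section, namely the zero section.

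Suppose that $\mu(A)=1$. Let $F$ be the closed set of points of $A$ all of whose neighbourhoods contain a block with $\mu=1$. A block contained in $A\setminus F$ splits into finitely many arbitrarily small blocks, so by compactness it has $\mu=0$. Thus $F$ is nonempty. Being countable and compact, it has an isolated point $y$. Choose a block $A'\subset A$ with $A'\cap F=\{y\}$. The blocks in $A'$ which miss $y$ have $\mu=0$. Hence those which contain $y$ all have the same value of $\mu$, and this value is $1$ because $y\in F$.

Take an open round disc $\Delta\subset D$ about $y$ with $\Delta\cap E\subset A'$. Apply Step 2 to $\gamma_y$, with $G=q^{-1}(\Delta\setminus\{y\})$. We get a loop in $\Delta\cap U$ which is not odd. By \eqref{f:ind}, its winding number on $E$ is the indicator of a block in $A'$ containing $y$. This is a contradiction.

\medskip
\textsl{Step 4: $\mu(A)=0$ for every block $A$ with $E\setminus A$ countable.}

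We may assume $A\ne\emptyset$, and we shall surround $A$ by finitely many short loops. For $y\in A$, let $\ell_y$ be the line $T_y\cap\ker dh_y$. We claim that, if $y,y'\in A$ have heights $t,t'$ with $|t-t'|\le\delta(t)+\delta(t')$, then
\begin{equation}\label{f:angle}
\angle(\ell_y,\ell_{y'})\le C\eps\,\big(\delta(t)+\delta(t')\big).
\end{equation}
Assume $\delta(t')\le\delta(t)=:\delta$. Let $a,b$ be a diametral pair of $K(t)$, and set $u:=(b-a)/\delta$. Let $z$ be either $y$ or $y'$. By Proposition \ref{p:slice}(iv), $a$ and $b$ are within $C\delta$ of $z$. Since $T_z$ is linear, \eqref{f:fed} gives $\dist(u,T_z)\le C\eps\delta$. Since $h(a)=h(b)$, we have $|dh_z(u)|\le C\eps\delta$. By \eqref{f:3} or its mirror, $dh_z$ has norm at least $1/32$ on $T_z$. Hence $\dist(u,\ell_z)\le C\eps\delta$, which proves \eqref{f:angle}.

Cover the compact set $\tau(A)$ by a minimal finite family of intervals $(t_i-\delta(t_i),t_i+\delta(t_i))$ with $t_i\in\tau(A)$. No point belongs to three of them, and they all lie in $(-4,5)$, so $\sum_i\delta(t_i)\le9$. Intersect the components of their union with an open interval which contains $\tau(A)$ and has closure in $I$. This gives finitely many disjoint open intervals $J$ which cover $\tau(A)$ and have no endpoint in $\tau(A)$. Set $A_J:=A\cap\tau^{-1}(J)$. Summing \eqref{f:angle} along chains of overlapping intervals, we find that the lines $\ell_y$, $y\in A_J$, are within $C\eps$ of each other.

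Fix two points of $K$ with $x_1=1$ and $x_1=-1$, and let $d$ be their difference. By \eqref{f:fed}, $d$ is within $C\eps$ of every plane $T_y$, $y\in A$. Moreover $|d|\le4$ and $d_1=2$, whereas $\ell_y$ is almost orthogonal to $e$. It follows that the {\it planes} $T_y$, $y\in A_J$, are within $C\eps$ of each other.

Choose $y_0\in A_J$, and let $\Gamma$ be the circle of radius $10$ about $y_0$ in $y_0+T_{y_0}$. By Proposition \ref{p:slice}(iii), the set $\tau^{-1}(\overline J)$ has reach at least $200$ when $\eps$ is small. Let $\pi_J$ be the projection onto this set. The loop $\gamma_J:=\pi_J\circ\Gamma$ has length at most $40\pi<200$.

Let $y\in A_J$, and let $\Pi$ be the orthogonal projection onto $y+T_y$. By Proposition \ref{p:back}(iii), the sets $\pi_J^{-1}(y)$ and $\Pi^{-1}(y)$ coincide in $B_{100}(y_0)$. Since $|y-y_0|\le4$ and $T_y$ is close to $T_{y_0}$, the ellipse $\Pi(\Gamma)$ surrounds $y$. So $\Gamma$ is homotopic in $B_{100}(y_0)\setminus\pi_J^{-1}(y)$ to a small circle about $y$ in $y+T_y$. As $\pi_J=\pi_K$ near $y$, the loop $\gamma_J$ misses $y$, and $\ind_{\gamma_J}(y)=1$ by \eqref{f:ind}. If instead $y\in A\setminus A_J$, then $y$ lies outside the strip $\overline J\times\R$, which contains $q\circ\gamma_J$. In this case $\ind_{\gamma_J}(y)=0$.

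Apply Step 2 to each $\gamma_J$, with $G=\tau^{-1}(I)\setminus A$. The winding numbers of the resulting loops add up on $E$ to the indicator of a block $A'\supset A$ with $\mu(A')=0$. The block $A'\setminus A$ is countable, so Step 3 gives $\mu(A)=0$. By Lemma \ref{l:T}, condition (T) holds.

\medskip
\textsl{Step 5: the converse.}

Let $X(Y,U,\xi)$ satisfy (T), and apply Proposition \ref{p:real} in every bead. Only finitely many beads have diameter above any given positive bound. So the resulting homeomorphisms, extended by the identity, form a homeomorphism of $Y$. We may therefore assume that $\xi$ is spanned by $\omega:=(\cos\theta,\sin\theta)$, where $\theta\colon U\to\R/\pi\Z$ is smooth and $|\nabla\theta|\le1$.

Set $r(z):=\frac12\dist(z,\R^2\setminus U)$. A sum of sufficiently small bump functions gives $g\in C^2(\R^2)$, positive on $U$ and zero elsewhere, such that
\[
|D^2g|\le1,\qquad g(z)\max_{\overline B_{r(z)}(z)}|D^2\theta|\le1\quad\forall z\in U .
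\]
In particular $g\le2r^2$. Define
\[
X:=(Y\times\{0\})\cup\{(z,\sigma\omega(z)):\ z\in U,\ |\sigma|\le g(z)\}\subset\R^2\times\R^2 .
\]
This set is compact and has empty interior. By the initial observation, it is homeomorphic to $X(Y,U,\xi)$. We verify the midpoint condition of Proposition \ref{p:back}(ii), allowing now $C$ to depend on $f$. Let $(z,y),(z',y')\in X$, and set $\rho:=|z-z'|$ and $\bar z:=(z+z')/2$.

If $\rho\ge\max\{r(z),r(z')\}$, then $|y|,|y'|\le2\rho^2$. Also $d_Y(\bar z)\le C\rho^2$, because $f$ is smooth. So the midpoint is within $C\rho^2$ of $Y\times\{0\}$.

Otherwise, say $\rho<r(z)$. Choose $\omega$ continuously on $B_{r(z)}(z)$, and write $y=\sigma\omega(z)$, $y'=\sigma'\omega(z')$ and $\bar\sigma:=(\sigma+\sigma')/2$. Then $|\sigma-\sigma'|\le|y-y'|+C\rho$ and $|\bar\sigma|\le g(\bar z)+C\rho^2$. Furthermore,
\[
\frac{y+y'}2-\bar\sigma\,\omega(\bar z)=\sigma\Big(\frac{\omega(z)+\omega(z')}2-\omega(\bar z)\Big)+\frac{\sigma'-\sigma}2\big(\omega(z')-\omega(\bar z)\big).
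\]
The first term has norm at most $C\rho^2$, by the choice of $g$. The second has norm at most $|\sigma-\sigma'|\rho$, since $|\nabla\theta|\le1$. So the midpoint is within $C(\rho^2+|y-y'|^2)$ of $X$. Hence $X$ has positive reach. \qed

\bigskip
{\bf Proof of Theorem \ref{t:c2}.}
Fix $r\in(0,r_S)$ and $x\in S$. By Proposition \ref{p:back}(iii), $\pi_S$ is $C^1$ on $\{0<d_S<r_S\}$, with symmetric differential.

\medskip
\textsl{Step 1: $S$ is a $C^{1,1}$ submanifold without boundary.}

Since $S$ has empty interior, $\dim T_xS<n$ by Proposition \ref{p:back}(v). Let $\nu$ be any unit vector orthogonal to $T_xS$. Set $z:=x+r\nu$ and $H:=D\pi_S(z)$. We claim that
\begin{equation}\label{f:range}
T_xS=\operatorname{range}H .
\end{equation}
The inclusion $\supset$ holds because $\pi_S$ takes values in $S$ and $\pi_S(z)=x$. As $H$ is symmetric, it remains to show that every unit vector $v\in T_xS$ is orthogonal to every $w\in\ker H$. The Hessian of $d_S^2/2$ at $z$ is ${\rm Id}-H$, so
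\[
d_S^2(z+sw)=|z+sw-x|^2+o(s^2).
\]
For small $s>0$ let $y_s:=\pi_S(x+sv)=x+sv+o(s)$. By \eqref{f:fed} we have $2r|\pscal{\nu}{y_s-x}|\le|y_s-x|^2$. Hence
\[
d_S^2(z+sw)\le|z+sw-y_s|^2\le|z+sw-x|^2+2s^2\big(1-\pscal wv\big)+o(s^2).
\]
Thus $\pscal wv\le1$ for all $w$ in the linear space $\ker H$, and \eqref{f:range} follows.

All tangent cones of $S$ are therefore linear. A connected set of positive reach with this property is a $C^{1,1}$ submanifold without boundary, by \cite[Prop.~1.4]{Ly05} or \cite[Thm.~1.1]{Ly24}.

\medskip
\textsl{Step 2: $S$ is of class $C^2$.}

Take $x=0$. Near $0$, write $S$ as the graph of a $C^1$ map $F$ from $T:=T_0S$ to $T^\perp$, and let $\Pi$ be the orthogonal projection onto $T$. Let $(\nu_i)$ be an orthonormal basis of $T^\perp$. By \eqref{f:range} and symmetry, $D\pi_S(r\nu_i)$ restricts to an automorphism of $T$. So the map $v\mapsto\Pi(\pi_S(r\nu_i+v))$ has a $C^1$ inverse $\varphi_i$ near $0\in T$. The vectors
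\[
({\rm id}-\pi_S)\big(r\nu_i+\varphi_i(u)\big)
\]
are normal to $S$ at $u+F(u)$ and are $C^1$ functions of $u$. For small $u$ they form a basis of the normal space. Since $DF(u)$ is a rational function of such a basis, $DF$ is $C^1$. \qed

\bigskip
{\bf Proof of Theorem \ref{t:dom}.}
The reduction to Theorem \ref{t:c2} follows the planar argument of \cite{CF}. By \cite[Thm.~6.10]{CM}, the function $d:=d_{\partial\Omega}$ is $C^2$ on $\Omega\setminus\Cut(\Omega)=\Omega\setminus S$. The integral curve of $\nabla d$ from a point $x\in\Omega\setminus S$ has unit speed, and $d$ increases along it at unit rate. It therefore reaches $S$ at time $\rho_\Omega-d(x)$. Since $d$ is $1$-Lipschitz, we obtain $d_S=\rho_\Omega-d$ on $\Omega$. Together with the inclusions $B_{\rho_\Omega}(p)\subset\Omega$ for $p\in S$, this gives $\Omega=S_{\rho_\Omega}$.

Hence the compact set $S$ is proximally $C^2$ of radius $\rho_\Omega$. It has empty interior, because $d$ is not constant on any ball. It is a deformation retract of $\Omega$ along the segments $[x,\pi_S(x)]$, so it is connected. By Theorem \ref{t:c2} it is a compact $C^2$ submanifold without boundary, of some dimension $k$. Finally $H_k(\Omega)=H_k(S)=\Z_2$. Under the last hypothesis of the theorem this forces $k=0$, so $S$ is a point and $\Omega$ is a ball. \qed

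\end{document}
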